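\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\spanop}{span}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}

\title{Harmonic hitting points for\\noncommutative algebraic branching programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Lu's theorem that one explicit tuple of integer
matrices detects every nonzero polynomial computed by a noncommutative
algebraic branching program with $m$ variables and $S$ vertices. Up to a
scalar, our $i$th matrix has the entry $1/(mb+i)$ everywhere below the
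diagonal in column $b$, and zeros elsewhere. The characteristic range and
the cost bounds of the theorem are retained. The matrix order falls to
$(m+1)(S-1)+1$, which is optimal up to a constant for a fixed alphabet.

Earlier proofs rest on a rigidity lemma for connections or on a Wronskian
estimate for iterated integrals. Neither is needed here. Sums of entries
next to the diagonal of the output matrix are values of rational functions
of low degree. A leading-word argument shows that one of these functions is
nonzero, and counting its roots finishes the proof. In characteristic zero
the argument uses no power series and no determinant. One application of
Cramer's rule extends it to the required positive characteristics.
\end{abstract}

\section{Introduction}
Whether a noncommutative algebraic branching program (ABP) computes zero can
be decided in polynomial time when the program is visible \cite{RS}. When it
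can only be evaluated at matrices, the best deterministic bound was for many
years quasipolynomial \cite{FS}. Polynomial bounds were obtained in 2026
\cite{OAIa,BLMSSS,Lu}. In Lu's version a single integer tuple serves for all
programs of a given size, in characteristic zero and in every sufficiently
large characteristic.

We reprove that version with a different tuple. The earlier tests apply the
output matrix to one fixed vector, and must then bound how far down the
resulting column the first nonzero entry can lie. The idea of this note is
to look instead at a narrow band along the diagonal. The entries there vary
rationally with their position, so the only bound required is the number of
roots of a polynomial.

\subsection{The harmonic hitting point}
An ABP over a field $\F$ is an acyclic directed graph with a chosen source
and sink, in which each edge carries a label $c_0+\sum_{i=1}^mc_ix_i$ with
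$c_i\in\F$. Parallel edges are combined into one. The variables do not
commute. Multiplying the labels along each source--sink path, and adding
over the paths, gives the polynomial computed.

Given $m,S\ge1$, put $n=(m+1)(S-1)$. For $1\le i\le m$ define matrices with
rows and columns numbered $0,\ldots,n$ by
\begin{equation}\label{eq:matrices}
(H_i)_{ab}=\begin{cases}\dfrac1{mb+i}&\text{if }a>b,\\[6pt]
0&\text{if }a\le b,\end{cases}
\qquad L_i=\prod_{b=0}^{n-1}(mb+i),\qquad T_i=L_iH_i.
\end{equation}
For example, $m=S=2$ gives
\[
H_1=\begin{pmatrix}0&0&0&0\\1&0&0&0\\1&1/3&0&0\\1&1/3&1/5&0\end{pmatrix},
\qquad
H_2=\begin{pmatrix}0&0&0&0\\1/2&0&0&0\\1/2&1/4&0&0\\1/2&1/4&1/6&0\end{pmatrix}.
\]

\begin{theorem}[Harmonic hitting point]\label{thm:main}
Let $m,S\ge1$, $d=(m+2)S$, and $R=(m+1)(S-1)+1$. Let $\F$ have
characteristic zero or characteristic $p>\binom d2$. The strictly lower
triangular matrices $T_1,\ldots,T_m\in M_R(\Z)$ satisfy
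\[
f=0\quad\Longleftrightarrow\quad f(T_1,\ldots,T_m)=0
\]
whenever $f$ is computed over $\F$ by an ABP with at most $S$ vertices.
Writing them down takes $O(mR^2)$ operations on integers of
$O(d\log(d+1))$ bits.

Hence one query with $mR^2$ entries, whose answer has $R^2$ entries, decides
whether $f=0$. Over $\Q$, the length of the answer and the time to compute
it are polynomial in $m$, $S$, and the bit length of the edge labels.

All these assertions remain true with $R=(m+2)d(d+1)/2$ when the matrices
are bordered with zeros.
\end{theorem}

The last sentence is \cite[Theorem~1.1]{Lu}. Without the border, the order
is less than $d$.

\subsection{From a difference operator to a band of entries}
The proof has two steps. Both concern an operator $\Phi$ on noncommutative
polynomials with coefficients in $\F(z)$. It replaces $z$ by $z-1$ and then
adds terms with shorter words.

\paragraph{One of $S$ rational functions is nonzero.}
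The iterates $f,\Phi f,\Phi^2f,\ldots$ span a space of dimension at most
$S$. Its monic element with the smallest leading word must be fixed by
$\Phi$. Since harmonic sums do not telescope, that element is $1$. Thus the
empty word has a nonzero coefficient in $\Phi^kf$ for some $k<S$.

\paragraph{The output matrix tabulates that function.}
The coefficient just found has a numerator of degree at most $mk$. Its value
at $a-1$ is the sum of the $k+1$ entries of $f(H)$ that end at the diagonal
in row $a$. More than $mk$ rows are available, so one of these sums is
nonzero.

\subsection{Relation to earlier work}
Lu \cite{Lu} embeds the hidden transition matrices in a nilpotent block
matrix, proves a rigidity lemma by exterior algebra, extracts a spanning
family of polynomials, and compiles its circuit into a query. We keep two
devices from that paper: stopping a sequence of iterates at its first
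dependence, and reaching large characteristic through a degree bound.

OpenAI \cite{OAIa} obtained rational matrices of order $O(mS^2)$ in
characteristic zero, from the independence of iterated integrals and Moura's
multiplicity estimate (see \cite{Moura}). The simplest earlier proof known
to us is the version of this argument by Bhardwaj, Lakhani, Mukhopadhyay,
Saptharishi, Shastri, and Sinhababu \cite{BLMSSS}, also in characteristic
zero. It has a qualitative half and a quantitative half. The first shows
that a derivation has only scalar constants, and deduces that iterated
integration embeds polynomials in power series. The second applies the
Wronskian criterion, factors the Wronskian matrix to see that its
determinant is rational, bounds the degree of that determinant, and compares
orders of vanishing to justify a truncation. Our Section~\ref{sec:nonzero}
corresponds to the first half, without the embedding. A two-line matrix
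identity and a count of roots replace the second half.

The techniques of Section~\ref{sec:nonzero} are not new. The choice of a
smallest leading word comes from Deneufch\^atel, Duchamp, Hoang Ngoc Minh,
and Solomon \cite{DDMS}, and the argument with extreme poles is classical in
rational summation \cite{Abramov}. OpenAI's positive-characteristic paper
\cite{OAIb} combines the two for a multiplicative shift, and is the closest
precedent for that section. It goes on to use power series and a shift
analogue of the Wronskian estimate. The $H_i$ are finite sections of
summation operators of the kind that generate free subalgebras of skew
fields in the work of Makar-Limanov \cite{ML} and of Bell and Rogalski
\cite{BR}. Their products have cyclotomic harmonic sums in their entries;
see \cite{AS} for the independence of such sums. Our contribution is the
observation that, read along the diagonal, the qualitative argument already
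gives the size bound, and gives a linear one.

Sections~\ref{sec:nonzero}--\ref{sec:costs} prove Theorem~\ref{thm:main}
without using any of these results. Section~\ref{sec:limits} and
Appendix~\ref{sec:all} are supplements; the latter treats all
characteristics at a larger order.

\section{A nonzero coefficient within $S$ steps}\label{sec:nonzero}
Fix a field $\F$ as in Theorem~\ref{thm:main}, and put $e=m\binom S2$. Both
$mn$ and $m(e+1)$ are at most $m(m+2)S^2/2\le\binom d2$. In characteristic
$p$ we therefore have
\begin{equation}\label{eq:char}
p>mn\qquad\text{and}\qquad p>m(e+1).
\end{equation}

Let $K=\F(z)$, where $z$ commutes with the variables. For
$u\in K\langle x_1,\ldots,x_m\rangle$, write $[w]u$ for the coefficient of
the word $w$, and write $\eps$ for the empty word. Let $\partial_i$ delete a
final letter $x_i$, so that $[w]\partial_iu=[wx_i]u$. Define
\begin{equation}\label{eq:phi}
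B(z)=I+\sum_{i=1}^m\frac{\partial_i}{mz+i},\qquad
(\Phi u)(z)=B(z)\,u(z-1).
\end{equation}
If $f$ has coefficients in $\F$, then
\begin{equation}\label{eq:iterate}
\Phi^kf=B(z)B(z-1)\cdots B(z-k+1)f.
\end{equation}
Clearing the $m$ denominators in each factor shows that
\begin{equation}\label{eq:degree}
Q_k\cdot[w]\Phi^kf\ \text{ is a polynomial of degree at most }mk,
\quad\text{where }Q_k=\prod_{j=0}^{k-1}\prod_{i=1}^m\bigl(m(z-j)+i\bigr).
\end{equation}

\begin{proposition}[A surviving empty word]\label{prop:nonzero}
If $f\ne0$ is computed by an ABP with at most $S$ vertices, then
$[\eps]\Phi^kf\ne0$ for some $0\le k<S$.
\end{proposition}

\subsection{Harmonic terms do not telescope}
\begin{lemma}[No telescoping]\label{lem:telescope}
Suppose that $r\in K$ and $c_1,\ldots,c_m\in\F$ satisfy
\[
r(z)-r(z-1)=\sum_{i=1}^m\frac{c_i}{mz+i}.
\]
In characteristic $p$, suppose also that $r$ is a quotient of polynomials of
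degree at most $e$. Then every $c_i$ is zero and $r\in\F$.
\end{lemma}
\begin{proof}
If $r$ has a pole in $\overline\F$, take a run of poles
$\lambda,\lambda+1,\ldots,\lambda+s-1$ such that neither $\lambda-1$ nor
$\lambda+s$ is a pole. In characteristic $p$ there are at most $e<p$ poles,
so such a run still exists, and $s\le e$. At each of $\lambda$ and
$\lambda+s$, exactly one of $r(z)$ and $r(z-1)$ has a pole. Both points are
thus poles of the right side, so $m\lambda+i=m(\lambda+s)+j=0$ for some
$i,j$. Subtracting gives $ms+j-i=0$ in $\F$. But this integer lies strictly
between $0$ and $m(s+1)$, a contradiction by \eqref{eq:char}.

Hence $r$ is a polynomial. The points $-i/m$ are distinct, so every $c_i$ is
zero. Now $r(0)=r(1)=r(2)=\cdots$, which makes $r$ constant; in
characteristic $p$ this uses $\deg r\le e<p$.
\end{proof}

\subsection{The smallest leading word}
\begin{proof}[Proof of Proposition~\ref{prop:nonzero}]
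Let $g_v$ be the sum of the path products from the source to the vertex $v$.
With $\ell_{v'v}$ denoting edge labels,
\begin{equation}\label{eq:vertex}
g_v=\mathbf 1_{v=\mathrm{source}}+\sum_{v'\to v}g_{v'}\ell_{v'v}.
\end{equation}
For $\ell=c_0+\sum_jc_jx_j$ we have $\partial_i(g\ell)=c_0\partial_ig+c_ig$.
By induction in topological order, the $K$-span of the $g_v$ is closed under
each $\partial_i$. The $g_v$ do not involve $z$, so this span is closed
under $\Phi$. It contains $f$ and has dimension at most $S$. Consequently
there is a least $t$, with $1\le t\le S$, for which
\[
\Phi^tf\in V:=\spanop_K\{f,\Phi f,\ldots,\Phi^{t-1}f\}.
\]
Since $\Phi$ is additive and $\Phi(cu)=c(z-1)\Phi u$ for $c\in K$, we have
$\Phi V\subseteq V$.

Order words by length and then lexicographically, and call the largest word
occurring in a polynomial its leading word. Choose a nonzero $u\in V$ with
the smallest possible leading word, scaled to have leading coefficient $1$.
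The shift fixes that coefficient and each $\partial_i$ shortens words, so
$u-\Phi u\in V$ contains only smaller words. Therefore $u=\Phi u$. In terms
of $u_w=[w]u$, this says
\[
u_w(z)-u_w(z-1)=\sum_{i=1}^m\frac{u_{wx_i}(z-1)}{mz+i}
\qquad\text{for every word }w.
\]
If $u_{wx_1},\ldots,u_{wx_m}$ lie in $\F$, Lemma~\ref{lem:telescope} shows
that they vanish and that $u_w\in\F$. (In characteristic $p$,
Lemma~\ref{lem:cramer} supplies the degree hypothesis.) All sufficiently
long words have coefficient zero, so downward induction on length shows that
every nonempty word has coefficient zero. Thus $u=1$. As $1\in V$, the
coefficients $[\eps]\Phi^kf$ with $k<t$ cannot all vanish.
\end{proof}

\section{From a rational function to matrix entries}\label{sec:entries}
The denominators in $H_1,\ldots,H_m$ and in $B(0),\ldots,B(n-1)$ are the
integers $1,\ldots,mn$. By \eqref{eq:char} they are nonzero in $\F$.

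\begin{lemma}[Row sums]\label{lem:rows}
For $g\in\F\langle x_1,\ldots,x_m\rangle$ and $0\le b\le a\le n$,
\[
\sum_{c=b}^a g(H)_{ac}=[\eps]\,B(a-1)B(a-2)\cdots B(b)\,g.
\]
\end{lemma}
\begin{proof}
Fix $a$ and call the left side $\sigma_b(g)$. Any polynomial in the $H_i$ is
lower triangular with its constant term on the diagonal, so
$\sigma_a(g)=[\eps]g$. Let $b<a$. Column $b$ of $H_i$ is constant below the
diagonal, so the expansion $g=[\eps]g+\sum_i(\partial_ig)x_i$ gives
\[
g(H)_{ab}=\sum_{i=1}^m\frac{\sigma_{b+1}(\partial_ig)}{mb+i}.
\]
Add $\sigma_{b+1}(g)$ to get $\sigma_b(g)=\sigma_{b+1}(B(b)g)$, and iterate.
\end{proof}

\begin{proof}[The hitting property in Theorem~\ref{thm:main}]
Let $f\ne0$, take $k<S$ from Proposition~\ref{prop:nonzero}, and put
$\rho=[\eps]\Phi^kf\ne0$. By \eqref{eq:iterate} and Lemma~\ref{lem:rows},
\begin{equation}\label{eq:band}
\rho(a-1)=\sum_{c=a-k}^af(H)_{ac}\qquad(k\le a\le n).
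\end{equation}
These are values at $n-k+1\ge m(S-1)+1>mk$ distinct points of $\F$. By
\eqref{eq:degree}, $\rho$ has at most $mk$ zeros. Hence $f(H)\ne0$.

Each $L_i$ is nonzero in $\F$, so $f(L_1x_1,\ldots,L_mx_m)$ is also nonzero,
and it has an ABP on the same graph. Its value at $H$ is $f(T)$, which is
therefore nonzero. The converse implication is trivial.
\end{proof}

\section{Positive characteristic and bit costs}\label{sec:costs}
\subsection{The degree bound}
The following lemma is used only in characteristic $p$.

\begin{lemma}[Degrees of the minimal element]\label{lem:cramer}
Each coefficient of the element $u$ chosen in the proof of
Proposition~\ref{prop:nonzero} is a quotient of polynomials of degree at
most $e=m\binom S2$.
\end{lemma}
\begin{proof}
Gaussian elimination gives a basis of $V$ with distinct leading words
$w_1<\cdots<w_t$. An element of $V$ is determined by its coefficients at
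these words, and those of $u$ are $(1,0,\ldots,0)$. The elements
$Q_k\Phi^kf$, $0\le k<t$, form another basis. Let $M_w$ be the column of
their coefficients at $w$. Then $M=(M_{w_1},\ldots,M_{w_t})$ is invertible,
and Cramer's rule gives
\[
u_w=(1,0,\ldots,0)M^{-1}M_w
=\frac{\det(M_w,M_{w_2},\ldots,M_{w_t})}{\det M}.
\]
By \eqref{eq:degree}, both determinants are polynomials of degree at most
$\sum_{k<t}mk\le e$.
\end{proof}

\subsection{The entries of the query}
Each nonzero entry $L_i/(mb+i)$ of $T_i$ is an integer, and $L_i\le d^{2d}$
because $n<d$ and $mn<d^2$. Computing $L_i$ and these quotients takes $O(n)$
operations, after which $R^2$ entries are written. This is $O(mR^2)$
operations in all, on integers of $O(d\log(d+1))$ bits. Bordering with zeros
preserves strict triangularity, and leaves $f(T)$ as a diagonal block of the
answer. So the hitting property and the cost bounds also hold for the larger
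value of $R$.

\subsection{The cost of the answer}
Let the edge labels be rational, of total bit length $\Lambda$, and let
$D\le2^\Lambda$ be the product of their denominators. For each label $\ell$,
the matrix $D\,\ell(T)$ is integral, with absolute row sums at most
$C=(m+1)R\,4^\Lambda d^{2d}$. At most $2^S$ paths lead from the source to a
given vertex, and each has fewer than $S$ edges. Thus $D^S$ times any sum of
distinct such path products is an integer matrix with entries of absolute
value at most $(2C)^S$. Recurrence \eqref{eq:vertex} computes $f(T)$ with
$O(S^2)$ matrix sums and products, each of which returns a sum of this kind.
The answer length and the running time are therefore polynomial in
$m,S,\Lambda$, for either value of $R$. This completes the proof of
Theorem~\ref{thm:main}.

\section{Optimality and scope}\label{sec:limits}
Lu observes, using the Cayley--Hamilton theorem, that a hitting point over
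the coefficient field must have order at least $S$
\cite[Proposition~C.2]{Lu}. Theorem~\ref{thm:main} meets this bound within a
factor $m+1$.

No test that reads only $f(T)v$, for a fixed vector $v$, can have order
linear in $S$ when $m\ge2$. Join the leaves of an outgoing complete binary
tree of depth $h$ to those of an incoming one. With suitable labels, this
graph on $S=2^{h+2}-2$ vertices computes any homogeneous polynomial of
degree $2h+1$ in $x_1,x_2$. The linear map $f\mapsto f(T)v$ must be
injective on these polynomials, which forces order at least
$2^{2h+1}=(S+2)^2/8$. The tests in \cite{OAIa,BLMSSS,Lu} are of this type.

Our argument needs a leading word, so it applies to polynomials. It does not
reprove Lu's auxiliary frame theorem for arbitrary matrix tuples, or the
applications of that theorem. Nor do we claim, at linear order, the lower
characteristic threshold of the rectangular variant
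\cite[Corollary~1.2]{Lu}.

\appendix
\section{One tuple for all fields}\label{sec:all}
Following \cite{OAIb}, one can remove the condition on the characteristic by
using a multiplicative shift with an indeterminate ratio, and then replacing
the indeterminate by a nilpotent matrix. That paper obtains order
$O(m^3s^6)$ for formulas of size $s$. Reading along the diagonal gives the
following.

\begin{theorem}[A zero--one hitting point]
There are $m$ matrices of order $O(m^4S^3)$ with entries in $\{0,1\}$,
constructible in time polynomial in $m,S$, at which no nonzero polynomial
with an ABP of at most $S$ vertices vanishes, over any field.
\end{theorem}
\begin{proof}
Let $\F$ be arbitrary and take $\F(q)$ as the field of constants. In
Sections~\ref{sec:nonzero} and~\ref{sec:entries}, replace $1/(mz+i)$ by
$1/(1-q^iz)$, the shift $z\mapsto z-1$ by $z\mapsto q^{-m}z$, and the
evaluation point $b$ by $q^{mb}$. Thus $(H_i)_{ab}=1/(1-q^{mb+i})$ for
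$a>b$.

Lemma~\ref{lem:telescope} now holds with no degree hypothesis. Indeed, a
maximal run of nonzero poles $\lambda,q^m\lambda,\ldots,q^{m(s-1)}\lambda$
would give $q^{ms+j-i}=1$ with a positive exponent. So $r$ is a Laurent
polynomial, the $c_i$ vanish, and $r(z)=r(q^{-m}z)$ forces $r$ to be
constant. The proofs of Proposition~\ref{prop:nonzero} and
Lemma~\ref{lem:rows}, and the count of roots, are unchanged. For $f\ne0$,
one of the row sums in \eqref{eq:band} is therefore a nonzero element of
$\F(q)$.

By Lemma~\ref{lem:rows}, multiplying this sum by
$\prod_{j=m(a-k)+1}^{ma}(1-q^j)$ gives a polynomial in $q$ of degree at most
$mk\cdot mn$. Hence the sum is nonzero in $\F[[q]]/(q^E)$, where
$E=m^2n(S-1)+1$. Sending $q$ to the nilpotent Jordan block $J$ of order $E$
embeds this algebra in $M_E(\F)$. It turns $1/(1-q^j)$ into the zero--one
matrix $I+J^j+J^{2j}+\cdots$. The resulting block matrices have order
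$(n+1)E=O(m^4S^3)$, and $f$ does not vanish at them.
\end{proof}

\section*{AI methodology}
This note was written by an AI system. Its proofs have not been formally
verified or tested by computer.

\end{document}
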